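\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Perr}{P_{\mathrm{err}}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ta}{\theta_{\mathrm a}}
\newcommand{\tr}{\theta_{\mathrm r}}
\newcommand{\na}{\nu_{\mathrm a}}
\newcommand{\nr}{\nu_{\mathrm r}}

\begin{document}
\title{A Short Proof of the Threshold for Matrix Completion\\ with Social and Item Similarity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Tan, and Suh determined how many entries of a binary rating matrix must be sampled in order to recover the clusters of users and items when two stochastic block models are available as side-information. We give a short, self-contained proof of their sharp threshold, including the strong converse. For achievability, one identity splits the union bound into a product of two geometric series. For the converse, we flip one label at a time, ignoring the constraint on cluster sizes, and control all dependence by the fact that each observation involves only two nodes. The same lemmas prove their upper and lower bounds for the model with atypical items.
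\end{abstract}

\section{Introduction}

A recommender system sees few ratings, but it often knows which users are friends and which items resemble each other. How many ratings are these two graphs worth? Zhang, Tan, and Suh~\cite{ZTS} answered this question for $n$ users and $m$ movies, each divided into two equal clusters, with both graphs drawn from the stochastic block model (SBM). Their main theorem identifies the sampling probability at which the optimal error probability jumps from one to zero. They also gave upper and lower bounds for a second model, in which some movies attract the audience of the opposite genre.

The threshold has a simple meaning: recovery is possible when each single node can be classified reliably enough, given the labels of all the others. Proving the converse usually takes work for three reasons. The tests at different nodes are dependent. Changing one label violates the constraint on cluster sizes. Finally, the error probability of one test has to be bounded from below with the exact exponent.

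\subsection{Main Contributions}

We prove the main theorem of~\cite{ZTS} (Theorem~\ref{thm:1} below) in Section~\ref{sec:proof}, settling each of these three points in a few lines.
\begin{enumerate}
\item \emph{Dependence.} Each observation involves two nodes. Consequently, the variance of a sum of single-node statistics is at most twice the sum of their variances. This replaces the extraction of a set of isolated nodes in~\cite{ZTS} and the conditioning that comes with it.
\item \emph{Cluster sizes.} The labelings that compete with the truth need not be valid parameters. It is enough that there are not many more of them than there are valid parameters. Hence we never combine two flips into a swap, and we never use the optimality of maximum likelihood (ML).
\item \emph{A single test.} Jensen's inequality gives the exact exponent, with no assumption on the size of the likelihood ratios. This replaces the large-deviation lower bound that~\cite{ZTS} adapts from~\cite{Ahn}.
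\end{enumerate}
For achievability, the identity~\eqref{eq:identity} decouples users from movies and removes the division of the error events into four regions. No result from the literature is needed beyond the inequalities of Chebyshev, Jensen, and Cauchy--Schwarz. Section~\ref{sec:model2} derives the two remaining theorems of~\cite{ZTS} from the same lemmas.

\subsection{Related Works}

The exact recovery threshold of a single SBM is due to Abbe, Bandeira, and Hall~\cite{ABH} and to Mossel, Neeman, and Sly~\cite{MNS}; see also the survey~\cite{Abbe}. The converse in~\cite{ABH} restricts attention to a small set of nodes with few internal edges, and then swaps two of them. This method was carried over to weighted graphs in~\cite{JogLoh} and to rating matrices in~\cite{Ahn,ZTS}. Recent converses still use a local swap~\cite{Guo} or a Bahadur--Rao-type estimate~\cite{Basu}. Efficient algorithms for the present problem are studied in~\cite{MC2G}.

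The argument closest to ours is the second moment method of~\cite{MNS}. There, as here, the covariance of two nodes is computed by conditioning on the pair that joins them. Each covariance is then bounded through perturbation estimates for binomial tails, which we avoid by bounding all the covariances at a node together. For one graph, the characterization in~\cite{MNS} is finer than the first-order threshold considered here.

Our tools are classical, and the contribution is the way they are combined. The variance bound is a case of the variance drop lemma of Madiman and Barron~\cite{MB}, which goes back to Hoeffding~\cite{Hoeffding}. Comparing the true law with an auxiliary output measure is standard in channel coding converses~\cite{VH,PPV}. Lemma~\ref{lem:overlap} is a version of the tilting argument of Shannon, Gallager, and Berlekamp~\cite{SGB}, which Zhou and Li~\cite{ZhouLi} refined for the SBM. The union bound with Bhattacharyya coefficients is used in~\cite{ZTS,ABH,JogLoh}, and Lemma~\ref{lem:cuts} is the familiar sum over cuts from the connectivity of random graphs. We prove everything that we use.

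\subsection{Outline}
Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:results} states the theorems. Section~\ref{sec:proof} contains the whole proof of the main theorem. Section~\ref{sec:model2} treats atypical movies, and Section~\ref{sec:conclusion} concludes.

\section{Problem statement}\label{sec:model}

Logarithms are natural. For distributions $P,Q$ on a finite set, the Bhattacharyya coefficient, the squared Hellinger distance, and the overlap are
\[
\rho(P,Q)=\sum_a\sqrt{P(a)Q(a)},\qquad
H(P,Q)=1-\rho(P,Q)=\frac12\sum_a\Big(\sqrt{P(a)}-\sqrt{Q(a)}\Big)^2,
\]
\[
\delta(P,Q)=\sum_a\min\{P(a),Q(a)\}.
\]

\subsection{Models}
The \emph{nodes} are $n$ users and $m$ movies, with $n$ and $m$ even. User $i$ has a label $x_i\in\{\pm1\}$ (man or woman), and movie $j$ has a label $y_j\in\{\pm1\}$ (action or romance). The true vectors $x$ and $y$ are \emph{balanced}, meaning that their entries sum to zero.

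As in~\cite{ZTS}, the names of the clusters are fixed by convention. Thus $x\in\X$, where $\X$ contains exactly one vector from each balanced pair $\{x,-x\}$, and $y\in\Y$, where $\Y$ is defined likewise. The convention in~\cite{ZTS} is a majority vote among the first half of the nodes. Ties in that vote must be broken, since otherwise the indistinguishable parameters $(x,y)$ and $(-x,-y)$ can both be valid. Our proofs work for any convention.

\subsubsection{Model 1 (The Basic Model)}
The parameter is $\xi=(x,y)\in\Xi=\X\times\Y$. The nominal rating of movie $j$ by user $i$ is $1$ if $x_iy_j=1$ and $0$ otherwise. The actual rating differs from the nominal one with a fixed probability $\theta\in(0,\frac12)$.

\subsubsection{Model 2 (The Model with Atypical Movies)}
The parameter is $\xi=(x,y,z)\in\Xi=\X\times\Y\times\{\pm1\}^m$, and movie $j$ is atypical when $z_j\ne y_j$. The nominal rating is $1$ if $x_iz_j=1$ and $0$ otherwise. The actual rating differs from it with probability $\ta$ if $y_j=1$ and $\tr$ if $y_j=-1$, where $\ta,\tr\in(0,\frac12)$ are fixed.

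\subsection{Observations}
The learner sees $A=(A_e)$, which has one independent coordinate for each pair $e$ of distinct nodes.
\begin{enumerate}
\item For a user and a movie, $A_e$ is the actual rating with probability $p$ and an erasure otherwise.
\item For two users $i,i'$, $A_e$ is $\Bern(\alpha_1)$ if $x_i=x_{i'}$ and $\Bern(\beta_1)$ otherwise.
\item For two movies $j,j'$, $A_e$ is $\Bern(\alpha_2)$ if $y_j=y_{j'}$ and $\Bern(\beta_2)$ otherwise.
\end{enumerate}
Let $P_\xi$ be the law of $A$. This definition makes sense for every labeling $\xi$, balanced or not.

As in~\cite{ZTS}, we let $n,m\to\infty$ with $\log n=o(m)$ and $\log m=o(n)$. In the converses we also assume $\alpha_1,\beta_1,\alpha_2,\beta_2\to0$, at arbitrary rates. The converse in~\cite{ZTS} makes this assumption through its Lemma~2, and Remark~\ref{rem:dense} shows that it cannot simply be omitted.

\subsection{Objective}
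An estimator $\phi$ maps $A$ to $\Xi$, and its error probability is $\Perr(\phi)=\max_{\xi\in\Xi}P_\xi(\phi(A)\ne\xi)$. Recovering $\xi$ also recovers the nominal rating matrix. The estimator $\phi_{\mathrm{ML}}$ outputs any maximizer of $P_\xi(A)$ over $\Xi$.

\section{Main results}\label{sec:results}

Define
\[
I_1=\frac{n(\sqrt{\alpha_1}-\sqrt{\beta_1})^2}{\log n},\qquad
I_2=\frac{m(\sqrt{\alpha_2}-\sqrt{\beta_2})^2}{\log m},\qquad
h(\theta)=\big(\sqrt{1-\theta}-\sqrt\theta\big)^2 .
\]
Throughout, $\epsilon>0$ is fixed. The following statements are Theorems 1--3 of~\cite{ZTS}.

\subsection{Model 1 (The Basic Model)}

\begin{theorem}\label{thm:1}
If
\begin{equation}\label{eq:ach}
p\ge\max\left\{\frac{(2(1+\epsilon)-I_1)\log n}{2h(\theta)m},\ \frac{(2(1+\epsilon)-I_2)\log m}{2h(\theta)n}\right\},
\end{equation}
then $\Perr(\phi_{\mathrm{ML}})\to0$. If
\begin{equation}\label{eq:conv}
p\le\max\left\{\frac{(2(1-\epsilon)-I_1)\log n}{2h(\theta)m},\ \frac{(2(1-\epsilon)-I_2)\log m}{2h(\theta)n}\right\},
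\end{equation}
then $\Perr(\phi)\to1$ for every sequence of estimators.
\end{theorem}

\subsection{Model 2 (The Model with Atypical Movies)}
Let $\na=h(\ta)$, $\nr=h(\tr)$, $\bar\nu=(\na+\nr)/2$, $\nu_{\min}=\min\{\na,\nr\}$, and $\tau=H(\Bern(\ta),\Bern(\tr))$. In~\cite{ZTS}, the quantities $\na,\nr,\tau$ are written $\nu_{\mathrm{aa}},\nu_{\mathrm{rr}},\tau_{\mathrm{ar}}$.

\begin{theorem}\label{thm:2}
Suppose that
\[
p\ge\max\left\{\frac{(2(1+\epsilon)-I_1)\log n}{2\bar\nu m},\ \frac{(1+\epsilon)\log m}{\nu_{\min}n}\right\}.
\]
Suppose also that $p\ge\frac{(2(1+\epsilon)-I_2)\log m}{2\tau n}$ if $\ta\ne\tr$, and that $I_2\ge2(1+\epsilon)$ if $\ta=\tr$. Then $\Perr(\phi_{\mathrm{ML}})\to0$.
\end{theorem}

\begin{theorem}\label{thm:3}
Suppose that, for each $n$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $p<\frac{(2(1-\epsilon)-I_1)\log n}{2\bar\nu m}$;
\item[(ii)] $p<\frac{(1-\epsilon)\log m}{\nu_{\min}n}$;
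\item[(iii)] $\ta=\tr$ and $I_2<2(1-\epsilon)$;
\item[(iv)] $\ta\ne\tr$ and $p<\frac{(1-\epsilon-I_2)\log m}{2\tau n}$.
\end{enumerate}
Then $\Perr(\phi)\to1$ for every sequence of estimators.
\end{theorem}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}

Given two labelings, let $H_e$ be the squared Hellinger distance between the two laws of $A_e$. It is zero unless the labelings disagree at exactly one node of $e$. In that case it is $H_0=ph(\theta)$ for a rating, $H_1$ for two users, and $H_2$ for two movies, where
\[
H_i=\tfrac12\big(\sqrt{\alpha_i}-\sqrt{\beta_i}\big)^2+\tfrac12\big(\sqrt{1-\alpha_i}-\sqrt{1-\beta_i}\big)^2,\qquad i=1,2.
\]
The second term equals the first times $\big(\frac{\sqrt{\alpha_i}+\sqrt{\beta_i}}{\sqrt{1-\alpha_i}+\sqrt{1-\beta_i}}\big)^2$. Hence
\begin{equation}\label{eq:HI}
nH_1\ge\tfrac12I_1\log n,\qquad mH_2\ge\tfrac12I_2\log m,
\end{equation}
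with equality up to a factor $1+o(1)$ when the edge probabilities tend to zero.

\subsection{Proof of Achievability}

\begin{lemma}\label{lem:cuts}
As $n\to\infty$, $\ S_n(\epsilon):=\sum_{0\le k\le n/2}\binom nk\,n^{-(1+\epsilon)k(n-k)/n}\to1$.
\end{lemma}
\begin{proof}
The inequality $n^{k/n}\le2k$ holds at $k=1$ and $k=n$, so by convexity it holds in between. Thus $\binom nk\le(en/k)^k\le6^kn^{k(n-k)/n}$ for $k\ge1$. It follows that $1\le S_n(\epsilon)\le\sum_{k\ge0}(6n^{-\epsilon/2})^k\to1$.
\end{proof}

Fix $\xi\in\Xi$. For any $P,Q$, the $P$-probability that $Q(A)\ge P(A)$ is at most $\rho(P,Q)$. The union bound therefore gives
\begin{equation}\label{eq:union}
P_\xi(\phi_{\mathrm{ML}}\ne\xi)\le\sum_{\xi'\in\Xi}\rho(P_\xi,P_{\xi'})-1,
\qquad\text{where}\quad
\rho(P_\xi,P_{\xi'})=\prod_e(1-H_e)\le e^{-\sum_eH_e}.
\end{equation}
Suppose that $\xi'$ disagrees with $\xi$ at $k=sn$ users and $l=tm$ movies. The fraction of the ratings whose law changes is
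\begin{equation}\label{eq:identity}
s(1-t)+t(1-s)=s(1-s)+t(1-t)+(s-t)^2 .
\end{equation}
Dropping the square and adding the $k(n-k)$ changed pairs of users and the $l(m-l)$ changed pairs of movies, we get
\[
\sum_eH_e\ \ge\ (nH_1+mH_0)\frac{k(n-k)}n+(mH_2+nH_0)\frac{l(m-l)}m .
\]
By~\eqref{eq:ach} and~\eqref{eq:HI}, the two coefficients are at least $(1+\epsilon)\log n$ and $(1+\epsilon)\log m$. So the bound on the sum in~\eqref{eq:union} factors into a sum over $x'\in\X$ and a sum over $y'\in\Y$.

Replacing $x'$ by $-x'$ does not change $k(n-k)$, and $\X$ never contains both vectors. The first sum is therefore at most $S_n(\epsilon)$, and likewise the second is at most $S_m(\epsilon)$. We conclude that $\Perr(\phi_{\mathrm{ML}})\le S_n(\epsilon)S_m(\epsilon)-1\to0$. \qed

\subsection{Proof of Converse}

The first lemma reduces the problem to a test at a single node. It applies to both models.

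\begin{lemma}\label{lem:flip}
Let $\Xi^*$ be a set of labelings, not necessarily balanced, with $|\Xi^*|\le4|\Xi|$. Suppose that for each $\xi\in\Xi$ there are $N$ nodes $v$ with the following property: some $\xi^v\in\Xi^*$ differs from $\xi$ at $v$, agrees with it elsewhere, and satisfies $\delta(P_\xi,P_{\xi^v})\ge\delta_0>0$. Then every estimator has
\[
1-\Perr(\phi)\le\frac{16}{N\delta_0}.
\]
\end{lemma}

\begin{proof}
Fix $\xi$, take expectations under $P_\xi$, and let $u,v$ range over these $N$ nodes. Put
\[
Y_v=\min\left\{1,\frac{P_{\xi^v}(A)}{P_\xi(A)}\right\},\qquad Z_\xi=\sum_vY_v,\qquad
\mu=\E Z_\xi=\sum_v\delta(P_\xi,P_{\xi^v})\ge N\delta_0 .
\]

\emph{Step 1: $Z_\xi$ is rarely small.} The variable $Y_v$ depends only on the coordinates $A_e$ with $v\in e$. So for $u\ne v$, the variables $Y_u$ and $Y_v$ are independent given $A_{uv}$. Writing $g_{uv}=\E[Y_u\mid A_{uv}]-\E Y_u$, we obtain
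\[
\Cov(Y_u,Y_v)=\E[g_{uv}g_{vu}]\le\tfrac12\big(\E g_{uv}^2+\E g_{vu}^2\big).
\]
For fixed $u$, the $g_{uv}$ are independent and centered, and $\Cov(Y_u,g_{uv})=\E g_{uv}^2$. Hence
\[
0\le\Var\Big(Y_u-\sum_{v\ne u}g_{uv}\Big)=\Var Y_u-\sum_{v\ne u}\E g_{uv}^2 .
\]
Together these give $\Var Z_\xi\le2\sum_u\Var Y_u\le2\mu$, since $0\le Y_u\le1$. By Chebyshev's inequality,
\begin{equation}\label{eq:step1}
P_\xi\big(Z_\xi<N\delta_0/2\big)\le\frac8\mu\le\frac8{N\delta_0}.
\end{equation}

\emph{Step 2: an estimator is rarely right when $Z_\xi$ is large.} The labelings $\xi^v$ are distinct members of $\Xi^*$, so $P_\xi(a)Z_\xi(a)\le\sum_{\zeta\in\Xi^*}P_\zeta(a)$ for every outcome $a$ with $P_\xi(a)>0$. The events $\{\phi=\xi\}$ are disjoint, and therefore
\begin{equation}\label{eq:step2}
\sum_{\xi\in\Xi}P_\xi\big(\phi=\xi,\ Z_\xi\ge N\delta_0/2\big)\le\frac2{N\delta_0}\sum_a\sum_{\zeta\in\Xi^*}P_\zeta(a)=\frac{2|\Xi^*|}{N\delta_0}\le\frac{8|\Xi|}{N\delta_0}.
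\end{equation}
By~\eqref{eq:step1} and~\eqref{eq:step2}, the average of $P_\xi(\phi=\xi)$ over $\Xi$ is at most $16/(N\delta_0)$. The minimum, which is $1-\Perr(\phi)$, is no larger.
\end{proof}

The second lemma bounds the overlap of two product distributions $P=\prod_eP_e$ and $Q=\prod_eQ_e$. Call a coordinate $e$ \emph{symmetric} if some permutation of its alphabet exchanges $P_e$ and $Q_e$. Call two coordinates $e,f$ \emph{opposite} if $(P_e,Q_e)=(Q_f,P_f)$. Assuming that $H_e=H(P_e,Q_e)<1$ for all $e$, put $D=\sum_eH_e/(1-H_e)$. Since $1/(1-H_e)\le e^{H_e/(1-H_e)}$, we have
\begin{equation}\label{eq:rhoD}
\rho(P,Q)\ge e^{-D}.
\end{equation}

\begin{lemma}\label{lem:overlap}
If all coordinates but at most one can be partitioned into symmetric coordinates and opposite pairs, then $\delta(P,Q)\ge e^{-D-\sqrt{2D}}$.
\end{lemma}

\begin{proof}
Let $R=\prod_eR_e$ with $R_e=\sqrt{P_eQ_e}/(1-H_e)$. On the support of $R$, put $W_e=\frac12\log(P_e/Q_e)$ and $W=\sum_eW_e$. There $\min\{P,Q\}=\sqrt{PQ}\,e^{-|W|}$, and elsewhere the minimum is zero. By Jensen's inequality and~\eqref{eq:rhoD},
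\[
\delta(P,Q)=\rho(P,Q)\,\E_Re^{-|W|}\ge\exp\Big(-D-\sqrt{\E_RW^2}\Big).
\]
Exchanging $P_e$ and $Q_e$ preserves $R_e$ and negates $W_e$. So a symmetric coordinate has $\E_RW_e=0$, and the means of an opposite pair cancel. Thus $\E_RW$ is either zero or the mean of a single $W_e$, and independence gives $\E_RW^2\le\sum_e\E_RW_e^2$.

Finally, $bc\log^2(b/c)\le(b-c)^2$ for $b,c>0$; this is $|\lambda|\le2|\sinh(\lambda/2)|$ at $\lambda=\log(b/c)$. Taking $b=\sqrt{P_e}$ and $c=\sqrt{Q_e}$ and summing over the support of $R_e$ gives $\E_RW_e^2\le2H_e/(1-H_e)$. Hence $\E_RW^2\le2D$.
\end{proof}

Now assume~\eqref{eq:conv}. For each $n$, the probability $p$ is at most one of the two terms in the maximum. Users and movies play symmetric roles, so suppose that it is the first term:
\begin{equation}\label{eq:userconv}
\tfrac12I_1\log n+mH_0\le(1-\epsilon)\log n .
\end{equation}
For each of the $N=n$ users $v$, let $\xi^v$ be $\xi$ with $x_v$ negated. These labelings lie in $\Xi^*=\{x:\sum_ix_i=\pm2\}\times\Y$, and
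\[
|\Xi^*|=2\binom n{n/2+1}|\Y|\le2\binom n{n/2}|\Y|=4|\Xi| .
\]
The flip changes the laws of $m$ ratings, each of which is symmetric under exchanging $0$ and $1$. It also turns $n/2-1$ coordinates from $\Bern(\alpha_1)$ into $\Bern(\beta_1)$, and $n/2$ coordinates from $\Bern(\beta_1)$ into $\Bern(\alpha_1)$. The unchanged coordinates are trivially symmetric, so Lemma~\ref{lem:overlap} applies.

We have $H_1\to0$, and $H_0\le(\log n)/m\to0$ by~\eqref{eq:userconv}. Therefore, by~\eqref{eq:userconv} and the asymptotic equality in~\eqref{eq:HI},
\[
D\le(1+o(1))(nH_1+mH_0)\le(1-\epsilon+o(1))\log n .
\]
Lemma~\ref{lem:overlap} allows us to take $\delta_0=n^{-1+\epsilon-o(1)}$, and Lemma~\ref{lem:flip} yields $1-\Perr(\phi)\le n^{-\epsilon+o(1)}\to0$. This completes the proof of Theorem~\ref{thm:1}. \qed

\begin{remark}\label{rem:dense}{\em
The proof also covers dense graphs. If $I_1$ and $I_2$ are replaced by $J_1=2nH_1/\log n$ and $J_2=2mH_2/\log m$, then~\eqref{eq:HI} is an equality, and~\eqref{eq:userconv} itself forces $H_1\to0$. In this form, Theorem~\ref{thm:1} holds for arbitrary edge probabilities. When they all tend to $\frac12$, we have $J_i\sim2I_i$. Recovery is then possible with $I_1=I_2=\frac32$ and $p=0$, although~\eqref{eq:conv} holds for $\epsilon<\frac14$. A converse stated in terms of $I_1$ and $I_2$ thus needs a sparsity assumption.}
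\end{remark}

\section{Proofs of Theorems~\ref{thm:2} and~\ref{thm:3}}\label{sec:model2}

\subsection{Proof of Achievability (Theorem~\ref{thm:2})}

By~\eqref{eq:HI}, the hypotheses imply
\begin{equation}\label{eq:three}
nH_1+mp\bar\nu\ge(1+\epsilon)\log n,\qquad
np\nu_{\min}\ge(1+\epsilon)\log m,\qquad
mH_2+np\tau\ge(1+\epsilon)\log m .
\end{equation}
We again use~\eqref{eq:union}. Let $\xi'=(x',y',z')$. Negating both $x'$ and $z'$ does not change $P_{\xi'}$, so we may assume that $x'$ disagrees with $x$ in $k=sn\le n/2$ places. Distinct members of $\Xi$ remain distinct after this step. Let $y'$ and $z'$ disagree with $y$ and $z$ in $l$ and $q$ places, respectively.

Let $\theta_j$ and $\theta_j'$ be the noise levels of movie $j$ under $\xi$ and $\xi'$, and put
\[
c_j=\sqrt{h(\theta_j)h(\theta_j')}=\Big(\sqrt{1-\theta_j}-\sqrt{\theta_j}\Big)\Big(\sqrt{1-\theta_j'}-\sqrt{\theta_j'}\Big)\ge\nu_{\min}.
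\]
Expanding this product shows that the rating $e=(i,j)$ has
\[
H_e=p\tau\,\mathbf 1\{y_j\ne y_j'\}+pc_j\,\mathbf 1\{x_iz_j\ne x_i'z_j'\}.
\]
Since $y$ and $y'$ are balanced,
\[
\sum_jc_j=m\bar\nu-\frac l2\big(\sqrt{\na}-\sqrt{\nr}\big)^2\ge m\bar\nu-2\tau l ,
\]
where the inequality uses $(\sqrt{\na}-\sqrt{\nr})^2\le2(\sqrt{1-\ta}-\sqrt{1-\tr})^2+2(\sqrt{\ta}-\sqrt{\tr})^2=4\tau$.

In column $j$, a fraction $s$ of the nominal ratings change if $z_j=z_j'$, and a fraction $s+(1-2s)$ change otherwise. The ratings therefore contribute at least
\[
np\big[sm\bar\nu+(1-2s)(\tau l+\nu_{\min}q)\big]
\]
to $\sum_eH_e$. Add the graph terms $H_1k(n-k)+H_2l(m-l)$, write $s=s(1-s)+s^2$ in the term $sm\bar\nu$, and apply~\eqref{eq:three}. With $w=l(m-l)/m+q$, this gives
\[
\sum_eH_e\ge(1+\epsilon)\frac{k(n-k)}n\log n+\big[s^2m+(1-2s)(1+\epsilon)w\big]\log m .
\]
Define $\eta>0$ by $(1-2\eta)(1+\epsilon)=1+\epsilon/2$. The last bracket is at least $(1+\epsilon/2)w$ if $s\le\eta$, and at least $\eta^2m$ otherwise. In both cases,
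\[
\rho(P_\xi,P_{\xi'})\le n^{-(1+\epsilon)k(n-k)/n}\big(m^{-(1+\epsilon/2)w}+m^{-\eta^2m}\big).
\]
Summing over $x'$, $y'$, and $z'$, and using Lemma~\ref{lem:cuts}, we obtain
\[
\Perr(\phi_{\mathrm{ML}})\le S_n(\epsilon)\Big[S_m(\epsilon/2)\big(1+m^{-1-\epsilon/2}\big)^m+4^mm^{-\eta^2m}\Big]-1\to0 .
\]
This proves Theorem~\ref{thm:2}. \qed

\subsection{Proof of Converse (Theorem~\ref{thm:3})}

In each case we apply Lemma~\ref{lem:flip} to flips of one kind. Let $\Xi^*$ be the set of all labelings that these flips produce. Then $|\Xi^*|\le4|\Xi|$ by the count in Section~\ref{sec:proof} when we flip $x_i$ or $y_j$, and $\Xi^*\subseteq\Xi$ when we flip $z_j$. In each case the hypothesis gives $\max_eH_e\to0$, because $\log n=o(m)$, $\log m=o(n)$, and the edge probabilities vanish. Hence $D=(1+o(1))\sum_eH_e$.

\begin{enumerate}
\item[(i)] Flip $x_i$, so that $N=n$. Lemma~\ref{lem:overlap} applies as in Model~1, with $\sum_eH_e\le nH_1+mp\bar\nu\le(1-\epsilon+o(1))\log n$.
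\item[(ii)] Flip $z_j$ for a movie in a genre attaining $\nu_{\min}$, so that $N=m/2$. Only $n$ ratings change, and they are symmetric. Lemma~\ref{lem:overlap} applies with $\sum_eH_e=np\nu_{\min}\le(1-\epsilon)\log m$.
\item[(iii)] Flip $y_j$ and keep $z_j$, so that $N=m$. Only the movie graph changes. Lemma~\ref{lem:overlap} applies with $\sum_eH_e\le mH_2\le(1-\epsilon+o(1))\log m$.
\item[(iv)] Flip $y_j$ and keep $z_j$, so that $N=m$ and $\sum_eH_e\le mH_2+np\tau\le(\frac{1-\epsilon}2+o(1))\log m$. In place of Lemma~\ref{lem:overlap} we use Le Cam's inequality $\rho^2\le2\delta$, which follows from Cauchy--Schwarz applied to $\sqrt{PQ}=\sqrt{\min\{P,Q\}}\sqrt{\max\{P,Q\}}$. By~\eqref{eq:rhoD}, the overlap is at least $\frac12e^{-2D}\ge m^{-1+\epsilon-o(1)}$.
\end{enumerate}
In all four cases we may take $\delta_0$ with $N\delta_0\ge N^{\epsilon-o(1)}\to\infty$. Lemma~\ref{lem:flip} then gives $\Perr(\phi)\to1$. \qed

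\section{Conclusion and future directions}\label{sec:conclusion}

The threshold of~\cite{ZTS} follows from a factored union bound, a variance bound, and Jensen's inequality. Lemma~\ref{lem:flip} uses only that the observations are independent and attached to pairs of nodes, so it may shorten the converses for other block models with side-information.

For $\ta\ne\tr$, Theorems~\ref{thm:2} and~\ref{thm:3} leave the same gap as in~\cite{ZTS}, and we have not closed it. In the present proof, the factor of two appears at a single step: the test in case (iv) is not symmetric, and Le Cam's inequality doubles the exponent.

\end{document}
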